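# A short proof of the width and amplitude inequalities over DG-rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the three main theorems of Ferraro and Nason's *Width and amplitude inequalities over DG-rings*. The key step is a substitution lemma. In the derived Hom and tensor products in question, replacing a finite DG-module by a shifted big Cohen–Macaulay module does not raise the top homological degree. The proof uses no completed DG-ring, no dualizing DG-module, and no previously known amplitude inequality or intersection theorem. It also gives Iversen's inequality under a weaker hypothesis.

## 1. Introduction

Let $R$ be a commutative nonnegative DG-ring with bounded homology. Assume that $(A,\mathfrak m,k)=H_0R$ is noetherian and local, and that each $H_iR$ is finitely generated over $A$. We use homological grading and write
$$M\otimes N=M\otimes_R^{\mathbf L}N,\qquad [M,N]=\mathbf R\mathrm{Hom}_R(M,N),\qquad \Gamma=\mathbf R\Gamma_{\mathfrak m},\qquad \Lambda=\mathbf L\Lambda^{\mathfrak m}.$$
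The words *bounded* and *nonzero*, and the numbers $\sup$, $\inf$ and $\operatorname{amp}=\sup-\inf$, refer to homology. A DG-module is *finite* if each homology module is finitely generated; it need not be bounded. It is *torsion* if its homology is $\mathfrak m$-power torsion. Put
$$\operatorname{depth}M=-\sup[k,M],\qquad \operatorname{width}M=\inf(k\otimes M),\qquad \operatorname{lc.dim}M=\sup_i\,(\dim_AH_iM-i).$$

We prove the main theorems of Ferraro and Nason [FN] with their original hypotheses.

**Theorem 1.** *Let $X$ be nonzero, finite and bounded. Let $Y$ be bounded above, with finite injective dimension and $\operatorname{width}Y<\infty$. Then*
$$\sup\Lambda[X,Y]\ \ge\ \operatorname{lc.dim}X+\operatorname{width}Y-\operatorname{depth}R.$$

**Theorem 2.** *Let $X$ be finite and $Y$ bounded.*

*(a) If $X$ is nonzero and bounded above, $Y$ has finite injective dimension, and $\operatorname{width}Y<\infty$, then $\operatorname{amp}\Lambda[X,Y]\ge\operatorname{amp}\Gamma X$.*

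*(b) If $Y$ has finite flat dimension and $\operatorname{depth}Y<\infty$, then $\operatorname{amp}\Lambda(X\otimes Y)\ge\operatorname{amp}X$.*

**Theorem 3.** *The following are equivalent.*

*(i) $R$ is Cohen–Macaulay, that is, $\operatorname{amp}\Gamma R=\operatorname{amp}R$.*

*(ii) Some finite bounded $Y$ of finite injective dimension has $\operatorname{amp}Y=\operatorname{amp}R$.*

*(iii) Some derived $\mathfrak m$-complete bounded $Y$ of finite injective dimension has $\operatorname{amp}Y=\operatorname{amp}R$.*

### Previous work

Amplitude inequalities go back to Iversen [Iv]. Foxby [Fo] treated complexes of flat modules, and Foxby and Iyengar [FI] treated unbounded complexes. Versions for finite DG-modules are due to Jørgensen [Jø], Shaul [Sh] and Yang [Ya]. Over ordinary rings, the versions involving derived completion are due to Christensen, Ferraro and Holm [CFH].

The only proof of Theorems 1–3 in full that I know is the one in [FN]. It runs as follows.

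* Theorem 1 is transferred to $H_0R$ by base-change results for depth, width and completion. The inequality of [CFH] is then quoted. That inequality is itself proved in four stages: for the ring, for cyclic modules, for modules, and for complexes.
* Theorem 2(b) is deduced from Theorem 2(a) over the completed DG-ring $\widehat R$. This requires a dualizing DG-module, biduality, local duality, finiteness of $\operatorname{projdim}_R\widehat R$, and transfer of depth and flat dimension to $\widehat R$.
* Theorem 3 uses two further theorems of [Sh].

### What is new

We derive both the Hom and the tensor inequalities from one lemma (Lemma 6), applied directly over $R$. Each half of the lemma is proved by a single localization at an associated prime. This removes the base-change results, the staged reduction, and all the duality theory over $\widehat R$. A short nilpotence argument handles unbounded $X$ in Theorem 2(b). One Koszul complex supplies both existence statements in Theorem 3.

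The proof also yields the following statement, which I have not found in the literature.

**Theorem 4.** *Let $F$ be bounded, of finite flat dimension, with $k\otimes F\ne0$.*

*(a) For every nonzero finite bounded $X$, one has $\sup(X\otimes F)\ge\sup X+\inf F$.*

*(b) If $\operatorname{width}F=\inf F$, then $\operatorname{amp}(X\otimes F)\ge\operatorname{amp}X$ for every finite $X$.*

The hypothesis in (b) says only that the lowest homology module $H$ of $F$ satisfies $H\ne\mathfrak mH$. It holds when $F$ is finite or derived complete. These are the two cases of Iversen's inequality proved in [FN].

### The external input

Apart from textbook facts, we use one theorem, which concerns ordinary rings.

**Big Cohen–Macaulay modules** (Hochster [Ho], André [An]; see [BH, Corollary 8.5.3] for this balanced form). *Every noetherian local ring $(S,\mathfrak n)$ has a module $B$ with $B\ne\mathfrak nB$ on which every system of parameters is a regular sequence.*

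The proof in [FN] rests on the same existence theorem, through [CFH]. Some deep input is to be expected, since Theorem 3 contains Bass' conjecture.

Several ideas are borrowed. Testing $\Lambda Y$ against $B$ comes from [CFH, Proposition 2.1], in the tradition of [Fo]. Lemma 6(a) shortens a standard localization argument; compare [Ya, §2]. Lemma 6(b) is modelled on Jørgensen's argument for compact DG-modules [Jø]. The tensor powers in Lemma 7 are a device familiar from the Hopkins–Neeman theorem [Ne].

## 2. Standard facts

Nothing in this section is new. We include the arguments so that the paper is independent of the lemmas in [FN] and [CFH].

Elements of $A$ are tacitly lifted to $R_0$, and $A$-modules are regarded as DG-modules in degree $0$. We write $K(\mathbf y)$ for the Koszul complex over $R$ on $\mathbf y$. Fix generators $\mathbf x=x_1,\dots,x_r$ of $\mathfrak m$ and put $K=K(\mathbf x)$.

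By truncation, a bounded DG-module is a finite iterated extension of its shifted homology modules. In particular, $K$ is a finite extension of shifts of $k$.

### Degrees

If $\inf M\ge a$ and $\sup N\le b$, then
$$\sup[M,N]\le b-a,\qquad H_{b-a}[M,N]=\operatorname{Hom}_A(H_aM,H_bN).\tag{1}$$
If also $\inf M'\ge a'$, then $\inf(M\otimes M')\ge a+a'$ and $H_{a+a'}(M\otimes M')=H_aM\otimes_AH_{a'}M'$. Taking $M=k$ in (1) gives
$$\operatorname{depth}N\ge-\sup N,\quad\text{with equality if }\mathfrak m\in\operatorname{Ass}H_{\sup N}N.\tag{2}$$
In particular, equality holds when $N$ is torsion and bounded above.

### Torsion and completion

The telescope complex $T$ on $\mathbf x$ is a complex of free $R_0$-modules in degrees $-r,\dots,0$, quasi-isomorphic to the augmented Čech complex. One has $\Gamma M=T\otimes_{R_0}M$ and $\Lambda M=\operatorname{Hom}_{R_0}(T,M)$. Thus $\Gamma M$ is torsion, $\Lambda[M,N]\simeq[M,\Lambda N]$, and $\Lambda M$ has homology only in degrees from $\inf M$ to $\sup M+r$.

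The cones of $\Gamma M\to M$ and $M\to\Lambda M$ are finite extensions of objects on which some $x_j$ acts invertibly. Hence
$$k\otimes-,\quad [k,-],\quad K\otimes-\quad\text{send both maps }\Gamma M\to M\to\Lambda M\text{ to isomorphisms.}\tag{3}$$

For a nonzero finitely generated $A$-module $M$, Grothendieck's vanishing and nonvanishing theorems give $\inf\Gamma M=-\dim M$. Also $\Lambda M\simeq\widehat M$. See [BH, Theorem 3.5.7] and [CFoH, Theorem 13.2.5]. By truncation, for $X$ finite and bounded,
$$\inf\Gamma X\ge-\operatorname{lc.dim}X,\qquad \inf\Gamma R=-\dim A,\qquad \operatorname{amp}\Lambda X\le\operatorname{amp}X.\tag{4}$$
For the middle equality, apply $\Gamma$ to $\tau_{\ge1}R\to R\to A$ and note that $\inf\Gamma(\tau_{\ge1}R)>-\dim A$.

### Evaluation

Let $F$ and $Y$ be bounded, of finite flat and finite injective dimension respectively. By definition, there is an integer $e$ with
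$$\sup(N\otimes F)\le\sup N+e,\qquad \inf[N,Y]\ge-\sup N-e$$
for all bounded $N$. After increasing $e$ by one, these hold for all bounded above $N$, since $N$ is the union of its truncations $\tau_{\ge -n}N$.

Let $P$ be finite and bounded below, $N$ bounded above, and $M$ bounded below. The natural maps give isomorphisms
$$[P,N]\otimes F\simeq[P,N\otimes F],\qquad P\otimes[N,Y]\simeq[[P,N],Y],\qquad P\otimes\Lambda M\simeq\Lambda(P\otimes M).\tag{5}$$
Indeed, this is clear for $P=R$, hence for perfect $P$. In general, attaching finitely many cells gives, for each $n$, a map from a perfect DG-module to $P$ whose cone $C_n$ has $\inf C_n\ge n$. Substitute $C_n$ for $P$. By the estimates above, both sides of each map then have zero homology in any given degree once $n$ is large. This proves (5). The same approximation shows that $[P,N]$ is finite if $N$ is.

For $\mathfrak q\in\operatorname{Spec}A$, localizing at the preimage of $\mathfrak q$ in $R_0$ gives a DG-ring $R_{\mathfrak q}$ of the same kind as $R$. Localization commutes with homology and tensor products, and it preserves finite flat dimension. By (5) with $F=R_{\mathfrak q}$, we also have $[P,N]_{\mathfrak q}\simeq\mathbf R\mathrm{Hom}_{R_{\mathfrak q}}(P_{\mathfrak q},N_{\mathfrak q})$.

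### Nakayama's lemma

**Lemma 5.** *Let $M$ be finite or of the form $\Lambda M'$, and let $\mathbf y$ be a finite sequence in $\mathfrak m$. If $H_iM\neq0$, then $H_i(K(\mathbf y)\otimes M)\ne0$. If $M$ is bounded below, then $\operatorname{width}M=\inf M$.*

*Proof.* Both classes are preserved by $K(y)\otimes-$, so it suffices to treat one element $y$. Since $H_iM/yH_iM$ embeds in $H_i(K(y)\otimes M)$, we must show that $H_iM=yH_iM$ forces $H_iM=0$.

For finite $M$ this is Nakayama's lemma. For $M=\Lambda M'$ we have $[R[1/y],M]\simeq[\Gamma(R[1/y]),M']=0$. The Milnor sequence gives $\varprojlim(\cdots\xrightarrow{y}H_iM\xrightarrow{y}H_iM)=0$. When $y$ is surjective, this limit maps onto $H_iM$.

For the last assertion, take $i=\inf M$ and note that $H_i(K\otimes M)=k\otimes_AH_iM=H_i(k\otimes M)$. ∎

### Depth and width formulas

Both $k\otimes N$ and $[k,N]$ are complexes of $k$-vector spaces, hence direct sums of shifts of $k$. In particular, width is additive on tensor products of bounded below DG-modules. Taking $P=k$ in (5) gives, for $N,F,Y$ as there,
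$$\operatorname{depth}(N\otimes F)=\operatorname{depth}N-\sup(k\otimes F),\tag{6}$$
$$\inf\Lambda[N,Y]=\operatorname{width}[N,Y]=\operatorname{depth}N+\inf[k,Y].\tag{7}$$
The first equality in (7) follows from Lemma 5 and (3). Both formulas hold in $\mathbb Z\cup\{\infty\}$. By (6), tensoring with the Koszul complex on $h$ elements of $\mathfrak m$ lowers depth by $h$.

Finally, if $X$ is nonzero, finite and bounded, and $s=\sup X$, then
$$\operatorname{depth}X\le\dim H_sX-s.\tag{8}$$
To see this, put $S=A/\operatorname{ann}H_sX$ and $C=[S,X]$, and let $\mathbf y=y_1,\dots,y_d$ be a system of parameters of $S$. Then $C$ is finite, and $H_sC\ne0$ by (1). So $K(\mathbf y)\otimes C$ is torsion, and it has nonzero $H_s$ by Lemma 5. By (2) and (6), $\operatorname{depth}C-d\le-s$. Since $[k,C]\simeq[S,[k,X]]$, (1) gives $\operatorname{depth}X\le\operatorname{depth}C$, and (8) follows.

## 3. The substitution lemma

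Let $X$ be finite and bounded, with $H_iX\ne0$. Put $S=A/\operatorname{ann}H_iX$, and let $B$ be a big Cohen–Macaulay $S$-module as in §1. We call $B$ a *substitute for $H_iX$*. It satisfies
$$\operatorname{depth}_{R_{\mathfrak q}}B_{\mathfrak q}\ge\dim S_{\mathfrak q}\quad\text{for all }\mathfrak q\in\operatorname{Supp}H_iX,\qquad\text{with equality for }\mathfrak q=\mathfrak m.\tag{9}$$
Indeed, let $h=\dim S_{\mathfrak q}$. By Krull's height theorem and prime avoidance, $\mathfrak q$ contains a sequence $\mathbf y$ of length $h$ that is part of a system of parameters of $S$. Then $K(\mathbf y)\otimes B\simeq B/\mathbf yB$, so (6) gives
$$\operatorname{depth}B_{\mathfrak q}-h=\operatorname{depth}(B/\mathbf yB)_{\mathfrak q}\ge0.$$
For $\mathfrak q=\mathfrak m$, the module $B/\mathbf yB$ is nonzero and torsion, so its depth is $0$.

**Lemma 6 (substitution).** *Let $X$ be finite and bounded, and let $B$ be a substitute for $H_iX\neq0$.*

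*(a) If $N$ is bounded above, then $\sup[X,N]\ge\sup[B,N]-i$.*

*(b) If $i=\sup X$ and $F$ is bounded of finite flat dimension, then $\sup(X\otimes F)\ge\sup(B\otimes F)+i$.*

*Proof.* (a) Put $V=[S,N]$ and $t=\sup V$. Since $[B,N]\simeq\mathbf R\mathrm{Hom}_S(B,V)$, we have $\sup[B,N]\le t$. So we may assume $V\ne0$.

Choose $\mathfrak q\in\operatorname{Ass}_AH_tV$. As $H_tV$ is an $S$-module, $\mathfrak q$ lies in $\operatorname{Supp}H_iX$. Hence $j=\inf X_{\mathfrak q}$ is at most $i$. There is a nonzero map
$$(H_jX)_{\mathfrak q}\twoheadrightarrow k(\mathfrak q)\hookrightarrow(H_tV)_{\mathfrak q},$$
so $H_{t-j}[X,V]\ne0$ by (1) over $R_{\mathfrak q}$. Using (1) again,
$$t-i\ \le\ \sup[X,V]\ =\ \sup[S,[X,N]]\ \le\ \sup[X,N].$$

(b) We may assume $B\otimes F\ne0$. Put $t=\sup(B\otimes F)$ and choose $\mathfrak q\in\operatorname{Ass}_AH_t(B\otimes F)$. Again $\mathfrak q\in\operatorname{Supp}H_iX$, so $\sup X_{\mathfrak q}=i$. Over $R_{\mathfrak q}$, (8) and (9) give
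$$\operatorname{depth}X_{\mathfrak q}\ \le\ \dim S_{\mathfrak q}-i\ \le\ \operatorname{depth}B_{\mathfrak q}-i.$$
By (6), tensoring with $F_{\mathfrak q}$ changes both depths by the same amount. Applying (2) at each end, we get
$$\sup(X\otimes F)\ \ge\ -\operatorname{depth}(X\otimes F)_{\mathfrak q}\ \ge\ -\operatorname{depth}(B\otimes F)_{\mathfrak q}+i\ =\ t+i.\qquad∎$$

## 4. The Hom inequalities

In Theorems 1 and 2(a), $Y\simeq[R,Y]$ is bounded, because it is bounded above and has finite injective dimension. Put $c=\inf[k,Y]$. Formula (7) with $N=R$ shows that $c$ is finite and
$$c=\operatorname{width}Y-\operatorname{depth}R.$$

**Proof of Theorem 1.** Suppose $H_iX\neq0$, and let $B$ be a substitute for it. By (7) and (9),
$$\inf[B,\Lambda Y]=\dim H_iX+c.$$
This number is finite, so $[B,\Lambda Y]$ is nonzero and its supremum is at least its infimum. Lemma 6(a) gives
$$\sup\Lambda[X,Y]=\sup[X,\Lambda Y]\ \ge\ \sup[B,\Lambda Y]-i\ \ge\ \dim H_iX-i+c.$$
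Take the maximum over $i$. ∎

**Proof of Theorem 2(a).** Put $Z=\Lambda[X,Y]$. If $X$ is bounded, then Theorem 1 and (7) give
$$\operatorname{amp}Z\ \ge\ (\operatorname{lc.dim}X+c)-(\operatorname{depth}X+c)\ \ge\ \operatorname{amp}\Gamma X.$$
The last step uses (4) and the equality $\sup\Gamma X=-\operatorname{depth}X$, which follows from (2) and (3).

If $X$ is unbounded below, then so is $K\otimes X$, by Lemma 5. Since $K$ is a finite extension of shifts of $k$, so is $k\otimes X$. Hence $[k,Z]\simeq[k\otimes X,Y]$ has summands $\Sigma^j[k,Y]$ with $j$ arbitrarily large, and $[k,Y]\ne0$. By (1), $Z$ is unbounded above. Thus $\operatorname{amp}Z=\infty$. ∎

## 5. The tensor inequalities

The next lemma is needed only for unbounded $X$.

**Lemma 7.** *Let $F$ be nonzero and bounded, of finite flat dimension, with $\operatorname{width}F=\inf F$. If $X$ is finite and $K\otimes X\otimes F$ is bounded, then $X$ is bounded.*

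*Proof.* Shift $F$ so that $\inf F=0$. An element of $H_0F\smallsetminus\mathfrak mH_0F$ defines a morphism $R\to F$. Complete it to a triangle
$$J\xrightarrow{\,g\,}R\longrightarrow F\longrightarrow\Sigma J.$$
The map $k\to k\otimes F$ is nonzero in the derived category of $k$, so it is split injective. Thus $k\otimes g=0$.

Suppose $M'\to M\to M''$ is a triangle with $M'\otimes g^{\otimes a}=0$ and $M''\otimes g^{\otimes b}=0$. Then $M\otimes g^{\otimes b}$ factors through $M'$. Tensoring this factorization with $g^{\otimes a}$ gives $M\otimes g^{\otimes(a+b)}=0$. Since $K$ is a finite extension of shifts of $k$, it follows that $K\otimes g^{\otimes n}=0$ for some $n\geq1$.

Put $W=K\otimes X$. The map $W\otimes g^{\otimes n}\colon W\otimes J^{\otimes n}\to W$ is zero, so $W$ is a summand of its cone. By the octahedral axiom, that cone is a finite extension of the objects $W\otimes F\otimes J^{\otimes j}$ with $0\le j<n$. These are bounded, because $W\otimes F$ is bounded and $J$ is bounded of finite flat dimension. So $W$ is bounded, and $X$ is bounded by Lemma 5. ∎

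**Proof of Theorem 4.** (a) Let $B$ be a substitute for the top homology module of $X$. Since $\operatorname{width}(B\otimes F)=\operatorname{width}F<\infty$, we have $B\otimes F\ne0$. Therefore
$$\sup(B\otimes F)\ge\inf(B\otimes F)\ge\inf F.$$
Now apply Lemma 6(b).

(b) We may assume $X\ne0$. If $X$ is unbounded, then so is $X\otimes F$, by Lemma 7. If $X$ is bounded, combine (a) with
$$\inf(X\otimes F)\ \le\ \operatorname{width}(X\otimes F)=\operatorname{width}X+\operatorname{width}F=\inf X+\inf F.\qquad∎$$

**Proof of Theorem 2(b).** We check that the bounded DG-module $F=\Lambda Y$ satisfies the hypotheses of Theorem 4(b).

By (6), $\operatorname{depth}Y=\operatorname{depth}R-\sup(k\otimes Y)$. This is finite, so $k\otimes F\simeq k\otimes Y\ne0$. Lemma 5 gives $\operatorname{width}F=\inf F$. For a finitely generated $A$-module $M$, (5) gives
$$\sup(M\otimes F)=\sup\Lambda(M\otimes Y)\le\operatorname{flatdim}Y+r.$$
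This bound passes to all $A$-modules by filtered colimits. By truncation, $\operatorname{flatdim}F\le\operatorname{flatdim}Y+r$.

If $X$ is bounded, then $\Lambda(X\otimes Y)\simeq X\otimes F$ by (5), and Theorem 4(b) applies. If $X$ is unbounded, then by (3) and Lemma 7,
$$K\otimes\Lambda(X\otimes Y)\simeq K\otimes X\otimes Y\simeq K\otimes X\otimes F$$
is unbounded. Hence $\operatorname{amp}\Lambda(X\otimes Y)=\infty$. ∎

## 6. The Bass characterization

**Proof of Theorem 3.** Let $d=\dim A$, and let $L$ be the Koszul complex over $R$ on a system of parameters of $A$. Its total homology has finite length, and $\inf L=0$. By (2) and (6), $\sup L=d-\operatorname{depth}R$. By (2)–(4), this number equals $\operatorname{amp}\Gamma R$. Together with Lemma 5, this gives
$$\operatorname{amp}\Gamma R=\operatorname{amp}L\ge\operatorname{amp}R.\tag{10}$$

*(i) implies (ii) and (iii).* We use the classical construction; compare [Sh, Theorem 5.22]. Let $E$ be the injective hull of $k$ over the ordinary ring $R_0$, and put $Y=\operatorname{Hom}_{R_0}(L,E)$.

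The module $H_jY=\operatorname{Hom}_{R_0}(H_{-j}L,E)$ has the same length as $H_{-j}L$. So $Y$ is finite and bounded, and $\operatorname{amp}Y=\operatorname{amp}L=\operatorname{amp}R$ by (10) and (i). It is derived complete because it is a finite extension of shifts of $k$. Finally, the adjunction $[N,Y]\simeq\operatorname{Hom}_{R_0}(N\otimes L,E)$ shows that $\operatorname{injdim}Y\le d$.

*Each of (ii) and (iii) implies (i).* Here $Y\ne0$, so $\operatorname{width}Y=\inf Y<\infty$ by Lemma 5. Also $\operatorname{amp}\Lambda Y\le\operatorname{amp}Y$, by (4) or by completeness. Theorem 2(a) with $X=R$ gives
$$\operatorname{amp}\Gamma R\le\operatorname{amp}\Lambda Y\le\operatorname{amp}Y=\operatorname{amp}R.$$
The reverse inequality is (10). ∎
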